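# Semi-invariants of parabolic contractions: generators in all types, polynomiality in the classical types

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper describes the symmetric semi-invariants of every parabolic contraction of a simple Lie algebra in terms of its invariants. In the classical types, it decides exactly when they generate a polynomial algebra.

### Invariants and semi-invariants of a contraction

The field $\mathbb K$ is algebraically closed of characteristic zero. Let $\mathfrak g$ be a simple Lie algebra of rank $l$ and $\mathfrak p=\mathfrak l\oplus\mathfrak n$ a proper parabolic subalgebra. The *parabolic contraction* is $\mathfrak q=\mathfrak p\ltimes\mathfrak g/\mathfrak p$, where $\mathfrak g/\mathfrak p$ is an abelian ideal.

We write $Y\subset \mathrm{Sy}\subset S(\mathfrak q)$ for the algebra of invariants and the algebra spanned by the semi-invariants. The weights of semi-invariants form a semigroup $\Lambda$. Their common kernel is the *canonical truncation* $\mathfrak q_\Lambda$.

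### Earlier work

Panyushev and Yakimova [PY] proved that $Y$ is polynomial in types $A$ and $C$, for Borel and minimal parabolic subalgebras, and in type $B$ when $\mathfrak l$ is a product of $\mathfrak{gl}$'s of odd sizes. Yakimova [Ya] proved that $\mathrm{Sy}$ is polynomial in the Borel case.

Phommady [Ph] proved that $\mathrm{Sy}$ is polynomial in type $A$, and in type $C$ when $\mathfrak l$ has no symplectic factor. He also found a non-polynomial example in $\mathfrak{sp}_8$. He conjectured that $\Lambda$ is always a group and that $\mathfrak q_\Lambda=[\mathfrak q,\mathfrak q]$ in type $C$, and he proposed a criterion for polynomiality in type $C$.

### Main results

For $\mathfrak g=\mathfrak{so}_n$ or $\mathfrak{sp}_n$, write
$$\mathfrak l=\mathfrak{gl}_{i_1}\times\dots\times\mathfrak{gl}_{i_s}\times(\mathfrak{so}_d\text{ or }\mathfrak{sp}_d),\qquad r_k=\#\{b: i_b=k\}.$$
A factor $\mathfrak{so}_2$ is counted as $\mathfrak{gl}_1$, so that $d\ne2$ in type $D$.

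- An odd integer $k$ is **critical** if $k<d$ and $r_k=1$, or if the type is $D$, $k>d$ and $r_k=2$.
- In type $D$, an even integer $k>d$ is a **gap** if $r_{k-1}=r_{k+1}=0$, some $i_b$ exceeds $k$, and, when $d=0$, some $i_b$ is less than $k$. There are no gaps in types $B$ and $C$.

**Main theorem.**

1. *In every type, the irreducible semi-invariants $f_i$ of non-zero weight correspond, up to scalars, to the facets of an explicit polyhedron. This polyhedron is the product of a vector space and of simplices $\Delta_c$. Each simplex, with set of facets $I_c$, gives an invariant $g_c=\prod_{i\in I_c}f_i^{\nu_i}$, and*
$$\mathrm{Sy}\simeq Y[(X_i)_i]\Big/\Big(\prod_{i\in I_c}X_i^{\nu_i}-g_c\Big)_c .$$
*In particular, $\Lambda$ is a group.*
2. *In types $B$ and $C$, $Y$ is polynomial, $\mathfrak q_\Lambda=[\mathfrak q,\mathfrak q]$, and $\mathrm{Sy}$ is an explicit complete intersection. The contractions of $\mathfrak{so}_{2l+1}$ and $\mathfrak{sp}_{2l}$ with the same $i_b$ have isomorphic algebras $\mathrm{Sy}$.*
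3. *In type $D$, $Y$ is polynomial if and only if there is no gap.*
4. *In types $B$, $C$ and $D$, $\mathrm{Sy}$ is polynomial if and only if there is no gap, no $k\ge3$ is critical, and $r_2=0$ in case $1$ is critical.*

Together with [Ph] in type $A$, this settles polynomiality for all classical Lie algebras. It proves Conjectures 1 and 4 of [Ph] and disproves Conjectures 2 and 3. We do not classify the polynomial cases in types $F_4$, $E_6$, $E_7$, $E_8$.

The proof has three steps.

**Step 1 (Section 3).** We realise $\mathfrak q$ as a quotient of a parahoric subalgebra and follow semi-invariants as the parahoric crosses walls. This is an affine version of the flops between cotangent bundles of flag varieties studied by Namikawa [Na] and Fu [Fu].

**Step 2 (Section 4).** We compute $Y$ in types $B$ and $D$ using a section in the manner of Kostant [Ko]. The basis is ordered by winding through the blocks, as in [Ph]. The expansion of the characteristic polynomial that we use was studied by Baraglia and Kamgarpour [BK]. Our additional invariants in type $D$ are local counterparts of the "new Pfaffians" of Wang, Wen and Wen [WWW].

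**Step 3 (Section 5).** We identify the $g_c$ from the degeneration of Jordan types.

## 2. Notation and first definitions

### 2.1. Known facts

- **(F1)** Every factor of a semi-invariant is a semi-invariant.
- **(F2)** [Ri] Let $R$ be a parabolic subgroup of a connected reductive group $M$, with Lie algebra $\mathfrak r$ and nilradical $\mathfrak u$. There is a *Richardson element* $e\in\mathfrak u$, with $[\mathfrak r,e]=\mathfrak u$. One has $Me\cap\mathfrak u=Re$, and $R_e$ has finite index in $M_e$.
- **(F3)** [PY, Theorem 3.1] One has $\operatorname{ind}\mathfrak q=l$. Hence $\operatorname{trdeg}Y\le l$.
- **(F4)** A connected graded domain $A$ of finite transcendence degree satisfies $\dim A_+/A_+^2\ge\operatorname{trdeg}A$, with equality exactly when $A$ is polynomial.

### 2.2. Chambers and affine degrees

Let $L\subset P\subset G$ be connected groups with Lie algebras $\mathfrak l\subset\mathfrak p\subset\mathfrak g$. Fix a Cartan subalgebra $\mathfrak h=\mathfrak g_0\subset\mathfrak l$. Give the real span $\mathfrak h_{\mathbb R}$ of the coroots an invariant scalar product, and let $E\subset\mathfrak h_{\mathbb R}$ be the common kernel of the roots of $\mathfrak l$.

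For $x\in\mathfrak h_{\mathbb R}$, define subalgebras of $\mathfrak g((t))$ by
$$\hat{\mathfrak p}_x=\prod_{\alpha(x)+j\ge0}\mathfrak g_\alpha t^j,\qquad \hat{\mathfrak n}_x=\prod_{\alpha(x)+j>0}\mathfrak g_\alpha t^j ,$$
where $\alpha$ is a root or $0$, and $j\in\mathbb Z$. The hyperplanes $\alpha+j=0$ with $\alpha|_E\neq0$ cut $E$ into *chambers*. On a chamber $C$ these algebras are constant, and we denote them by $\hat{\mathfrak p}_C$ and $\hat{\mathfrak n}_C$.

Let $C_0$ be the chamber where $0<\alpha<1$ for all roots $\alpha$ of $\mathfrak n$. Its algebras are $\hat{\mathfrak p}=\mathfrak p+t\mathfrak g[[t]]$ and $\hat{\mathfrak n}=\mathfrak n+t\mathfrak g[[t]]$. Pairing by the coefficient of $t$ in the Killing form, we get
$$\mathfrak q=\hat{\mathfrak p}/t\hat{\mathfrak p},\qquad \mathfrak q^*=\hat{\mathfrak n}/t\hat{\mathfrak n}.$$

Let $\mathrm{Sy}_C$ be the span of the $\hat{\mathfrak p}_C$-semi-invariants in $\mathbb K[\hat{\mathfrak n}_C/t\hat{\mathfrak n}_C]$, so that $\mathrm{Sy}_{C_0}=\mathrm{Sy}$. Grade this polynomial ring by affine functions on $E$, giving the coordinates on $\mathfrak g_\alpha t^j$ the degree $\alpha|_E+j$. The grading is defined by $\mathfrak h$ and $t\,\partial_t$, so each weight space of $\mathrm{Sy}_C$ is graded.

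For a homogeneous semi-invariant $f$, let $\delta(f)$ be its *affine degree* and $\nabla f\in E$ the gradient of $\delta(f)$. Then:

- If $f$ is not constant, $\delta(f)>0$ on $C$.
- The function $f$ is invariant under $\hat{\mathfrak n}_C$, and $f(\ell X)=\chi(\ell)f(X)$ for the character $\chi=(\nabla f,\cdot)$ of $L$. Thus $\nabla f$ is the weight of $f$, up to sign.

## 3. The algebra of semi-invariants in arbitrary type

### 3.1. Opposite parabolic subgroups

Let $C,C'$ be chambers with a common facet in a hyperplane $H$. Let $x$ be a point of this facet lying on no other hyperplane. Then
$$\hat{\mathfrak p}_x=\mathfrak m\oplus\hat{\mathfrak n}_x,\qquad \mathfrak m=\bigoplus_{(\alpha+j)|_H=0}\mathfrak g_\alpha t^j=\mathfrak u'\oplus\mathfrak l\oplus\mathfrak u,$$
where $\hat{\mathfrak n}_C=\mathfrak u\oplus\hat{\mathfrak n}_x$ and $\hat{\mathfrak n}_{C'}=\mathfrak u'\oplus\hat{\mathfrak n}_x$.

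The algebra $\mathfrak m$ is the Lie algebra of a connected reductive subgroup $M\subset G(\mathbb K[t^{\pm1}])$. The spaces $\mathfrak u,\mathfrak u'$ are the nilradicals of opposite maximal parabolic subgroups $R,R'$ of $M$, with Levi factor $L$. Fix Richardson elements $e\in\mathfrak u$ and $e'\in\mathfrak u'$. We extend characters of $L$ to $R$ and $R'$.

**Lemma 3.1.** *There is $g\in M$ such that $ge=e'$, $gR_eg^{-1}=R'_{e'}$, and $\chi(grg^{-1})=\chi(r)$ for all $r\in R_e$ and all characters $\chi$ of $L$.*

*Proof.* We use the deformation employed in [Na]. Choose $z$ in the centre of $\mathfrak l$ with centraliser $L$ in $M$. Consider the proper map
$$\mathcal X=M\times^R(\mathbb Kz+\mathfrak u)\to\mathfrak m\times\mathbb K,\qquad [g,az+u]\mapsto(g(az+u),a),$$
and its analogue $\mathcal X'$ for $R'$. Over $a\ne0$, both varieties are $M/L\times\mathbb K^\times$, embedded in the same way. So the two maps have the same image $Z$. In particular, $Me$ and $Me'$ are the same orbit $O$.

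Remove $(\overline O\setminus O)\times\{0\}$ from $Z$. By (F2), both maps are finite and birational over the remaining open set. Their sources are smooth, so both are its normalisation. We obtain an $M$-equivariant isomorphism between them over $Z$. Its fibre at $a=0$ is an isomorphism $M/R_e\simeq M/R'_{e'}$ over $O$, which provides $g$.

The two equivariant line bundles defined by $\chi$ are equivariantly isomorphic over $a\neq0$. The divisor of the invariant function $a$ is reduced and irreducible. After multiplication by a power of $a$, the isomorphism therefore extends to an isomorphism across $a=0$. Comparing the actions of the stabilisers on the fibres gives the last assertion. ∎

### 3.2. Crossing a wall

**Definition 3.2.** The hyperplane $H$ is a *mirror* if $\mathbb K[\mathfrak u]$ contains a non-constant $R$-semi-invariant. Equivalently, $\mathfrak u\setminus Re$ contains a hypersurface.

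This depends only on $H$, since a Chevalley involution of $M$ exchanges $R$ and $R'$.

If $H$ is a mirror, choose an irreducible semi-invariant $\varphi_H\in\mathbb K[\mathfrak u]$. Through the projection $\hat{\mathfrak n}_C\to\mathfrak u$, it is a homogeneous element of $\mathrm{Sy}_C$. Its affine degree vanishes on $H$ and is positive on $C$.

**Proposition 3.3.**

1. *If $H$ is not a mirror, there is an algebra isomorphism $\mathrm{Sy}_C\simeq \mathrm{Sy}_{C'}$ preserving affine degrees. If an invariant is the restriction of a $G(\mathbb K[t^{\pm1}])$-invariant function on $\mathfrak g((t))$, its image is the restriction of the same function.*
2. *If $H$ is a mirror and $f\in \mathrm{Sy}_C$ is homogeneous and not divisible by $\varphi_H$, then $(\nabla f,\nabla\varphi_H)\le0$.*

*Proof.* Put $W=\hat{\mathfrak n}_x/t\hat{\mathfrak n}_x$, which is an $M$-module. Elements of $\mathrm{Sy}_C$ are functions on $\mathfrak u\times W$ that are invariant under translation by $t\mathfrak u$.

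(1) Restrict a semi-invariant of character $\chi$ to $e+W$. The result is a $\hat{\mathfrak n}_x$-invariant polynomial $\phi$ that transforms by $\chi$ under $R_e$.

Conversely, such a $\phi$ extends to $Re\times W=R\times^{R_e}W$ by
$$f(re+w)=\chi(r)\,\phi(e+r^{-1}w).$$
It then extends to $\mathfrak u\times W$, because the complement has codimension at least two. The extension is $\hat{\mathfrak n}_x$-invariant. It is also invariant under translation by $t\mathfrak u$, since $t\mathfrak r\subset\hat{\mathfrak n}_x$ acts on $e+W$ through the translations by $t[\mathfrak r,e]=t\mathfrak u$.

The same description holds for $C'$, and the element $g$ of Lemma 3.1 identifies the two. This identification is multiplicative and preserves $\chi$. It also preserves $\delta(f)(x)$, because $M$ preserves the grading of $W$ by $\alpha(x)+j$. So it preserves $\delta(f)$. The last assertion holds because $g\in G(\mathbb K[t^{\pm1}])$.

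(2) Let $D=\{\varphi_H=0\}\subset\mathfrak u$, and choose $(u,w)\in D\times W$ with $f(u,w)\ne0$. The irreducible variety $M\times^RD$ has dimension $\dim O-1$. It maps to $\overline O\setminus O$, which has dimension at most $\dim O-2$. Hence there is an irreducible complete curve $\Gamma\subset M/R$ through the base point such that $g^{-1}u\in D$ for all $gR\in\Gamma$.

The function $\psi(g)=f(g^{-1}u,g^{-1}w)$ satisfies $\psi(gr)=\chi(r)^{-1}\psi(g)$. It is thus a non-zero section over $\Gamma$ of a line bundle on $M/R$.

The roots of $\mathfrak u$ restrict to $E$ as positive multiples of $(\nabla\varphi_H,\cdot)$. If $(\nabla f,\nabla\varphi_H)>0$, then $\chi$ is strictly dominant for $R$, and this line bundle is the inverse of an ample one. That is impossible. ∎

### 3.3. Generators and relations

Let $\Delta$ be the connected component of the complement of the mirrors that contains $C_0$. It is a convex polyhedron with finitely many walls $H_i$, $i\in I$.

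Join $C_0$, by a sequence of adjacent chambers inside $\Delta$, to a chamber having a facet in $H_i$. Proposition 3.3(1) transports $\varphi_{H_i}$ to a semi-invariant $f_i\in \mathrm{Sy}$. By (F1), $f_i$ is irreducible in $S(\mathfrak q)$. We have
$$\Delta=\{x\in E:\delta(f_i)(x)>0\text{ for all }i\}.$$
The $f_i$ have distinct affine degrees, so they are pairwise non-proportional.

Link $i$ and $j$ when $(\nabla f_i,\nabla f_j)\ne0$, and let $I=\bigsqcup_c I_c$ be the decomposition into connected components.

**Theorem 3.4.**

1. *The linear relations between the $\nabla f_i$ have a basis consisting of one relation $\sum_{i\in I_c}\nu_i\nabla f_i=0$ for each $c$, with coprime positive integers $\nu_i$. Thus $\Delta$ is the product of a vector space and of one simplex for each $c$.*
2. *Up to scalars, the $f_i$ are all the irreducible semi-invariants of non-zero weight. The invariants $g_c=\prod_{i\in I_c}f_i^{\nu_i}$ are irreducible in $Y$, and $\mathrm{Sy}$ has the presentation given in the main theorem.*
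3. *The semigroup $\Lambda$ is a group, spanning the same space as the normals of the mirrors.*
4. *The algebra $\mathrm{Sy}$ is polynomial if and only if $Y$ is polynomial and the $g_c$ are linearly independent in $Y_+/Y_+^2$.*

*Proof.* By Proposition 3.3, a homogeneous semi-invariant $f$ not divisible by $f_i$ satisfies
$$(\nabla f,\nabla f_i)\le0.\tag{3.1}$$

(1) Translation by a central cocharacter of $L$ preserves the set of mirrors. So each $\delta(f_i)$ is bounded above on $\Delta$. By Farkas' lemma, $-\nabla f_i$ is a non-negative combination of the $\nabla f_j$. Summing over $i$ gives a relation with all coefficients positive. By orthogonality, it splits into one positive relation on each $I_c$.

Take any relation on $I_c$. Subtract a multiple of the positive one so that the coefficients become non-negative and one of them, at $j$ say, vanishes. Pairing with $\nabla f_j$ and using (3.1) shows that the coefficients at the neighbours of $j$ vanish. By connectedness they all vanish. Finally, the gradients are rational, so the positive relation can be taken integral and primitive.

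(2) Let $f$ be an irreducible homogeneous semi-invariant, proportional to no $f_i$. By (3.1), the ray $x-a\nabla f$, $a\ge0$, stays in $\Delta$ for every $x\in\Delta$. By Proposition 3.3(1), $\delta(f)$ is positive on every chamber of $\Delta$, hence non-negative on this ray. This forces $\nabla f=0$.

By (F1), every homogeneous semi-invariant is therefore an invariant times a monomial in the $f_i$. So $\mathrm{Sy}$ is spanned over $Y$ by the monomials divisible by no $g_c$. By (1), these monomials have distinct weights. They thus form a basis over $Y$, and each weight space is generated by one of them. This gives the list of irreducible semi-invariants and the presentation. No proper non-constant factor of $g_c$ has weight zero, so $g_c$ is irreducible in $Y$.

(3) The positive relations show that $\Lambda$ is a group. The normal of any mirror is bounded on $\Delta$, by the periodicity used in (1). It therefore lies in the span of the $\nabla f_i$.

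(4) Dilations permute the finitely many lines $\mathbb Kf_i$, so the $f_i$ are homogeneous for the usual degree. Since $|I_c|\ge2$, the presentation gives
$$\dim \mathrm{Sy}_+/\mathrm{Sy}_+^2=|I|+\dim Y_+\Big/\Big(Y_+^2+\sum_c\mathbb Kg_c\Big),$$
while $\operatorname{trdeg}\mathrm{Sy}=\operatorname{trdeg}Y+|I|-\#\{c\}$. Now apply (F4) to $Y$ and to $\mathrm{Sy}$. ∎

This proves part (1) of the main theorem.

## 4. The algebra of invariants in types $B$ and $D$

### 4.1. Combinatorics of the blocks

In Sections 4 and 5, $\mathfrak g$ is $\mathfrak{so}_n$ or $\mathfrak{sp}_n$. We take $\mathfrak p$ block upper triangular, with diagonal blocks of sizes $i_1,\dots,i_s,d,i_s,\dots,i_1$. Then $E=\mathbb R^s$, and $C_0$ contains the points with $\frac12>x_1>\dots>x_s>0$. Put
$$m_k=\min(k,d)+2\sum_b\min(k,i_b),\qquad \mu_k=m_k-m_{k-1}.$$
The function $k\mapsto m_k$ is concave, and $\mu_k-\mu_{k+1}=2r_k+\delta_{k,d}$.

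Let $\mathcal O$ be the polynomial ring in the countably many coordinates of $\hat{\mathfrak n}$. Define $\hat{\mathfrak p}$-invariant elements $F_m^{(k)}\in\mathcal O$ by
$$\det(z+X)=\sum_{m,k}F_m^{(k)}(X)\,z^{n-m}t^k .$$
They vanish for odd $m$.

**Lemma 4.1** (compare [Ph, §3.1]). *A principal minor of $X\in\hat{\mathfrak n}$ that uses $k$ indices from one block is divisible by $t^k$. Hence $F_m^{(k)}=0$ for $m>m_k$.*

*Proof.* Conjugate by the diagonal matrix equal to $t$ on the preceding blocks and to $1$ elsewhere. The entries remain in $\mathbb K[[t]]$, and the columns of the chosen block become divisible by $t$. ∎

Call $(m,k)$ *admissible* if $m$ is even and $2\le m\le m_k$, with the further condition $m<m_k$ in type $D$ when $k\ge d$. Let $u_m=F_m^{(k)}$ for the least admissible $k$.

In type $C$, the elements $u_2,\dots,u_{2l}$ freely generate $Y$. This is [PY, Theorem 4.1], with the degrees computed in [Ph, §4.2].

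For a differential form $\omega$ on $\hat{\mathfrak n}$, set $(\tau\omega)(v)=\omega(tv)$. A $\hat{\mathfrak p}$-invariant $f\in\mathcal O$ lies in $Y$ exactly when $\tau\,df=0$. The differential of $\det(z+X)$ is $\mathbb K[[t]]$-linear, so
$$\tau\,dF_m^{(k)}=dF_m^{(k-1)}.\tag{4.1}$$

### 4.2. Pfaffian coefficients

In type $D$, normalise the Pfaffian by $\operatorname{Pf}^2=\det$. Let $J\in\mathfrak l$ be $1$ on the first $s$ blocks, $0$ on the middle block and $-1$ on the last $s$ blocks. Write
$$\operatorname{Pf}(X+zJ)=\sum_{m,j}p_{m,j}(X)\,z^{l-m}t^j,\qquad p_j=p_{m_{2j}/2,\,j}\quad(j\ge d/2).$$
If $d=0$, then $p_0$ is a non-zero constant. Put $j_0=\max(1,d/2)$.

**Lemma 4.2.** *One has $p_{m,j}=0$ if $2j<d$ or $2m>m_{2j}$. The $p_j$ are $\hat{\mathfrak p}$-invariant. For $k\ge d$,*
$$F_{m_k}^{(k)}=(-1)^{l-m_k/2}\,\Phi_k,\qquad \Phi_k=\sum p_ip_j,$$
*where the sum is over ordered pairs $i,j\ge d/2$ with $i+j=k$ and $m_{2i}+m_{2j}=2m_k$.*

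*Proof.* Expand in principal minors:
$$\det(X+zJ)=\sum_S\det X_S\prod_{a\notin S}zJ_{aa}.$$
Only sets $S$ containing the middle block contribute. By Lemma 4.1, every monomial $z^{n-m}t^k$ that occurs lies in the convex region $k\ge d$, $m\le m_k$. The Newton polygon of a square is twice that of its square root. This gives the first assertion.

For $a\in\hat{\mathfrak p}$ we have $[a,J]\in\hat{\mathfrak n}$. Invariance of the Pfaffian gives
$$dp_{m,j}([a,X])+dp_{m+1,j}([a,J])=0.$$
The second term vanishes for $m=m_{2j}/2$, so $p_j$ is invariant.

Finally, a set $S$ contributing to $z^{n-m_k}t^k$ meets each block of size $i$ in exactly $\min(k,i)$ indices. So for $k\geq d$, this coefficient of $\det(X+zJ)$ is $(-1)^{l-m_k/2}F_{m_k}^{(k)}$. By concavity, the same coefficient of $\operatorname{Pf}(X+zJ)^2$ is $\Phi_k$. ∎

### 4.3. A section

**Proposition 4.3.** *In types $B$ and $D$, the admissible $F_m^{(k)}$, together with the $p_j$ for $j\ge j_0$ in type $D$, are algebraically independent. The algebra $A$ that they generate is algebraically closed in $\mathcal O$.*

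*Proof.* We construct a section and then compute its linear part.

*Choice of coordinates.* View a point $\frac12>x_1>\dots>x_s>0$ as an element of $\mathfrak h_{\mathbb R}=\mathbb R^l$. Replace the $i_b$ copies of $x_b$ by the numbers congruent to $\pm x_b$ modulo $\mathbb Z$ in the intervals $(\frac{k-1}2,\frac k2)$, for $1\le k\le i_b$. Replace the zero coordinates by $1,\dots,\frac{d-1}2$ in type $B$, and by $0,\dots,\frac d2-1$ in type $D$. Sort the result as $0\le\xi_1<\dots<\xi_l$.

An element of $O_n(\mathbb K[t^{\pm1}])$ conjugates $\hat{\mathfrak n}$ to $\hat{\mathfrak n}_\xi$, and we work in the latter. The matrix $J$ stays diagonal. Its entries are $\pm1$ at the non-integral $\xi_i$.

The number of $\xi_i\le k/2$ is $\lfloor m_k/2\rfloor$, plus one in type $D$ when $k<d$. So $(2j,k)$ is admissible exactly when $\xi_j\le k/2$ in type $B$, and when $\xi_{j+1}\le k/2$ in type $D$. In type $D$, let $j\ge j_0$ and $i=m_{2j}/2$. Then $i\ge2$, $\xi_i<j$, and $\xi_{i+1},\dots,\xi_l$ are not integers.

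*The section.* Let $\eta$ be a sum of simple root vectors for the positive system defined by $\xi$. Choose root vectors as follows.

- In type $B$, $v_j$ has root $-\epsilon_{j-1}-\epsilon_j$, where $\epsilon_0=0$.
- In type $D$, $v_j$ has root $-\epsilon_j-\epsilon_{j+1}$ for $j\ge2$, and $w_i$ has root $\epsilon_1-\epsilon_i$.

In type $D$, let $v_1$ be the sum of the two negative root vectors that complete the components of $\eta$ in $\mathfrak{so}_4=\mathfrak{sl}_2\times\mathfrak{sl}_2$ to standard triples. The heights of $v_j$ and $w_i$ are $1-2j$ and $1-i$. By the inequalities above,
$$X(c,b)=\eta+\sum_{(2j,k)\text{ admissible}}c_{j,k}\,t^kv_j+\sum_{j\ge j_0}b_j\,t^jw_{m_{2j}/2}$$
lies in $\hat{\mathfrak n}_\xi$. The last sum is omitted in type $B$.

Give $c_{j,k}$ the bidegree $(2j,k)$ and $b_j$ the bidegree $(m_{2j}/2,j)$. The principal grading shows that $F_{2j}^{(k)}$ and $p_j$, evaluated at $X(c,b)$, are bihomogeneous of these same bidegrees.

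*Linear parts.* The coefficient of $c_{j,k}$ in $F_{2j}^{(k)}$ is $-\operatorname{tr}(\eta^{2j-1}v_j)$. It is non-zero, as one sees along the long Jordan chain of $\eta$.

In type $D$, let $v$ lie in the subalgebra $\mathfrak{so}_{2i}$ attached to $\epsilon_1,\dots,\epsilon_i$. By block triangularity, $\operatorname{Pf}(\eta+zJ+v)$ is a non-zero constant times $\prod_{a>i}z\,\epsilon_a(J)$ times the Pfaffian of the $\mathfrak{so}_{2i}$-component. This last Pfaffian has weighted degree $i$, where $z$ has degree $1$.

- For $v=cv_j$ with $j\geq2$, take $i=j+1$. The Pfaffian does not involve $c$, because $2j>j+1$.
- For $v=cv_1$, the Pfaffian of $\mathfrak{so}_4$ is proportional to the difference of the determinants on the two factors $\mathfrak{sl}_2$. So $c$ cancels.
- For $v=bw_i$, the $\mathfrak{so}_{2i}$-component of $\eta+bw_i$ is invertible when $b\ne0$, since its image contains every basis vector. So $b$ occurs with a non-zero constant coefficient.

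Hence the linear part of $p_j$ is a non-zero multiple of $b_j$, and the matrix of linear parts is invertible in each bidegree.

By induction on the degree, the listed functions restrict to free generators of $\mathbb K[c,b]$. They are therefore algebraically independent, and restriction gives an algebra retraction $\rho:\mathcal O\to A$.

Let $f\in\mathcal O$ be algebraic over $A$. If $f-\rho(f)$ were non-zero, it would satisfy an equation over $A$ with non-zero constant term. Applying $\rho$ gives a contradiction. So $f\in A$. ∎

**Corollary 4.4.** *In type $B$, the elements $u_2,\dots,u_{2l}$ freely generate $Y$.*

*Proof.* They lie in $Y$ by (4.1) and Lemma 4.1. They generate an algebraically closed subalgebra of $\mathcal O$ of transcendence degree $l$. Apply (F3). ∎

### 4.4. The invariants in type $D$

Put $K=\max(d,i_1,\dots,i_s)$ and $N=\lceil K/2\rceil$. Let $\mathcal R$ be the polynomial algebra generated by $p_{j_0},\dots,p_N$ and by the $u_m$ with $m\notin\{m_k:k\ge d\}$. For $\max(d,1)\le k<K$ and $j_0\le j<N$, set
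$$B_k=(-1)^{l-m_k/2}u_{m_k}-p_{N+1}\frac{\partial\Phi_k}{\partial p_N},\qquad D_j=\sum_k\frac{\partial\Phi_k}{\partial p_j}\,\frac{\partial}{\partial B_k}.$$
These $\Phi_k$ involve no $p_j$ with $j>N$. So the $D_j$ are commuting $\mathcal R$-linear derivations of $\mathcal R[B]$.

**Theorem 4.5.** *The algebra $Y$ is the common kernel of the $D_j$ in $\mathcal R[B]$. It is polynomial if and only if there is no gap.*

*Proof.* We first describe $Y$, and then treat the two cases.

*Description of $Y$.* The algebra $A$ is freely generated over $\mathcal R[B]$ by the admissible $F_m^{(k)}$ other than the $u_m$, and by the $p_j$ with $j>N$. Call these the *higher generators*.

For $j\ge N$, $p_j$ is the coefficient of $t^j$ in $\operatorname{Pf}(X)$. So for each higher generator $y$ we have $\tau\,dy=dy^-$, where $y^-$ is the preceding coefficient $F_m^{(k-1)}$ or $p_{j-1}$. For $j\le N$ we have $m_{2j-2}<m_{2j}$, so $\tau\,dp_j=0$ by Lemma 4.2. By (4.1), $\tau$ also kills the differentials of the other generators of $\mathcal R$, and
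$$\tau\,dB_k=\sum_{j_0\le j<N}\frac{\partial\Phi_k}{\partial p_j}\,dp_j .$$
Thus, for $f\in A$,
$$\tau\,df=\sum_{y\text{ higher}}\frac{\partial f}{\partial y}\,dy^-+\sum_{j_0\le j<N}(D_jf)\,dp_j .$$
The differentials on the right are linearly independent by Proposition 4.3. Hence $Y\cap A$ is the stated kernel.

The ring $\mathcal R[B]$ has $l+N-j_0$ variables, and there are $N-j_0$ derivations. The elements of the kernel of degree at most one in $B$ therefore already have transcendence degree at least $l$. By (F3), $Y$ is algebraic over $A$. So $Y\subset A$.

*Runs.* Call *run* a maximal interval of integers $[a,b]\subset[d/2,N]$, possibly a single point, such that $k\mapsto m_k$ is affine on $[2a,2b]$. Two runs share at most an endpoint. For each run,
$$\Big(\sum_{j=a}^bp_jT^j\Big)^2=\sum_{k=2a}^{2b}\Phi_kT^k,\tag{4.2}$$
and the remaining $\Phi_k$ with $k\le2N$ vanish. If $d=0$, call the run containing $0$ *initial*.

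Consecutive integers $j,j+1$ of $[d/2,N]$ share a run exactly when $r_{2j+1}=0$. So $2j$ is a gap exactly when $j$ is not in the initial run and shares a run with each of $j-1$ and $j+1$.

*Suppose that $2j$ is a gap.* Grade $Y$ by the degree in $B$, so that $Y_0=\mathcal R$. There is an exact sequence
$$0\to Y_1\to\bigoplus_k\mathcal RB_k\to\bigoplus_{j_0\le i<N}\mathcal R\,dp_i\to\mathcal C\to0,$$
where $B_k\mapsto d\Phi_k$, with the convention $dp_N=0$. If $Y$ were polynomial, it would have free generators homogeneous for both this grading and the usual one. Then $Y_1$ would be free over $\mathcal R$, and $\mathcal C$ would have projective dimension at most $2$.

By (4.2), $(\sum p_iT^i)(\sum dp_i\,T^i)=0$ in $\mathcal C[T]$ for each run. By the Dedekind–Mertens lemma, $dp_j$ is killed by a power of every $p_i$ such that $i$ shares a run with $j$. This includes the three variables $p_{j-1},p_j,p_{j+1}$.

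On the other hand, $dp_j\ne0$ in $\mathcal C$. Indeed, $j$ is not in the initial run, so the coefficient of $dp_j$ in every relation lies in $\mathcal R_+$. Thus $\mathcal C$ has an associated prime of height at least $3$. By the Auslander–Buchsbaum formula, its projective dimension is at least $3$. So $Y$ is not polynomial.

*Suppose that there is no gap.* If there is an initial run $[0,b]$, put $b'=\min(b,N-1)$. The matrix $(D_jB_k)_{1\le j,k\le b'}$ is triangular, with the constant $2p_0$ on its diagonal. The other $D_j$ kill $B_1,\dots,B_{b'}$. Setting these variables to zero therefore identifies $Y$ with the kernel of the other $D_j$ in the remaining variables.

Since there is no gap, the non-initial runs are pairwise disjoint and have at most two points. Distinct runs give derivations in disjoint sets of variables. A run $\{j\}$ with $j<N$ gives $2p_j\,\partial/\partial B_{2j}$, which removes one variable. A run $\{j,j+1\}$ gives at most two derivations. Their kernel is obtained by replacing the variables that they involve by a single linear form:

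- $p_{j+1}B_{2j}-p_jB_{2j+1}$, if only $D_j$ remains;
- $p_{j+1}B_{2j+1}-p_jB_{2j+2}$, if only $D_{j+1}$ remains;
- $p_{j+1}^2B_{2j}-p_jp_{j+1}B_{2j+1}+p_j^2B_{2j+2}$, if both remain.

This is clear over the fraction field of the other variables. It descends by Gauss' lemma, since each form has coprime coefficients. Treating the runs one after another, we find that $Y$ is polynomial. ∎

This proves part (3) of the main theorem. The first gap occurs for $\mathfrak{gl}_6\times\mathfrak{gl}_1\subset\mathfrak{so}_{14}$. This agrees with the non-polynomial example found by Charbonnel and Moreau [CM] for a centraliser in type $D_7$.

## 5. Polynomiality of the algebra of semi-invariants in types $B$, $C$ and $D$

### 5.1. Mirrors and canonical truncation

The hyperplanes of $E$ are of three kinds:
$$\text{(a) } x_a\pm x_b\in\mathbb Z,\qquad\text{(b) } x_b\in\tfrac12+\mathbb Z,\qquad\text{(c) } x_b\in\mathbb Z.$$

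**Proposition 5.1.** *Put $k=i_b$.*

- *A hyperplane (a) is a mirror if and only if $i_a=i_b$.*
- *A hyperplane (b) is a mirror if and only if $\mathfrak g$ is symplectic or $k$ is even.*
- *For symplectic $\mathfrak g$, a hyperplane (c) is a mirror if and only if $k$ is even or $k>d$.*
- *For orthogonal $\mathfrak g$, a hyperplane (c) is a mirror if and only if $k\le d$ or $k-d$ is even.*

*Proof.* In case (a), $\mathfrak u$ is the space of $i_a\times i_b$ matrices. It has a semi-invariant only if $i_a=i_b$, and then $\varphi_H=\det$.

In cases (b) and (c), put $d'=0$ and $d'=d$ respectively. Then $\mathfrak u$ consists of pairs $(\alpha,\beta)$. Here $\alpha:\mathbb K^k\to\mathbb K^{d'}$ is linear, and $\beta$ is a form on $\mathbb K^k$, symmetric in type $C$ and alternating otherwise. The unipotent radical fixes $\alpha$ and changes $\beta$ by an arbitrary form whose restriction to $\ker\alpha$ is zero.

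If $k\le d'$, semi-invariants therefore depend only on $\alpha$. For $k=d'$ we get $\varphi_H=\det\alpha$. For $k<d'$, the first fundamental theorem shows that they are functions of the Gram matrix of $\alpha$. So $\varphi_H$ is the determinant of this matrix in the orthogonal case. It is its Pfaffian in the symplectic case with $k$ even, and there is none in the symplectic case with $k$ odd.

If $k>d'$, then $\alpha$ is surjective outside codimension two, and the orbit of $(\alpha,\beta)$ is then determined by the rank of $\beta|_{\ker\alpha}$. So $\varphi_H$ is the determinant (symplectic case) or the Pfaffian (orthogonal case, $k-d'$ even) of the bordered matrix
$$\begin{pmatrix}\beta&\alpha^{\top}\\ \pm\alpha&0\end{pmatrix}.$$
In the orthogonal case with $k-d'$ odd, the rank drops only in codimension at least three, and there is no semi-invariant. ∎

The proof also gives the affine degrees. For the mirror $x_a=x_b$, the degree is $\pm k(x_a-x_b)$, and similarly for the other mirrors (a). For a mirror $x_b=\theta$, it is $\pm2k(x_b-\theta)$ when $\varphi_H$ is a Gram or bordered determinant, and $\pm k(x_b-\theta)$ otherwise.

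The arrangement of mirrors is thus a product over the sizes $k$ with $r=r_k\ge1$. The factor attached to $k$ has type $\widetilde C_r$, $\widetilde B_r$ or $\widetilde D_r$, according as two, one or none of the families (b) and (c) consist of mirrors. Here $\widetilde B_1=\widetilde C_1=\widetilde A_1$, $\widetilde D_2=\widetilde A_1\times\widetilde A_1$, and $\widetilde D_1$ is empty.

So each such $k$ carries exactly one simplex, except in type $D$ for odd $k>d$. In that case it carries none if $r_k=1$, and two if $r_k=2$. Theorem 3.4(3) now gives the following.

**Corollary 5.2.** *In types $B$ and $C$, $\mathfrak q_\Lambda=[\mathfrak q,\mathfrak q]$. In type $D$, $\mathfrak q_\Lambda$ is the sum of $[\mathfrak q,\mathfrak q]$ and the centres of the factors $\mathfrak{gl}_k$ with $k>d$ odd and $r_k=1$.*

### 5.2. The invariants that factorise

Put $\bar m_k=2\lfloor m_k/2\rfloor$, except in type $D$ for odd $k>d$ with $r_k\ge1$, where we put $\bar m_k=m_k-2$. Define
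$$h_k=F^{(k)}_{\bar m_k},\qquad G_k=\begin{cases}h_k^2-4h_{k-1}h_{k+1}&\text{if $k$ is critical,}\\ h_k&\text{otherwise.}\end{cases}$$

We use $h_k$ when $k$ carries a simplex, and $h_{k\pm1}$ when $k$ is critical. Apart from $h_0=1$, each such $h_j$ is the generator $u_{\bar m_j}$, with one exception: in type $D$, for even $j\ge d$, Lemma 4.2 gives $h_j=(-1)^{l-m_j/2}p_{j/2}^2$. In type $D$ they all lie in $\mathcal R$. In particular, $G_k\in Y$.

If $k$ is odd and carries a simplex, then $2\bar m_k-\bar m_{k-1}-\bar m_{k+1}$ equals $2r_k-2$ for $k<d$. It equals $2r_k-4$ in type $D$ for $k>d$, and $2r_k$ otherwise. Hence
$$2\bar m_k\ge\bar m_{k-1}+\bar m_{k+1},\quad\text{with equality exactly when $k$ is critical.}\tag{5.1}$$
For critical $k$ we also have $\bar m_{k\pm1}=m_{k\pm1}$.

For a nilpotent matrix $e$ of Jordan type $\lambda_1\ge\lambda_2\ge\cdots$, put $n_k(e)=\lambda_1+\dots+\lambda_k$. This is the largest dimension of a $\mathbb K[e]$-submodule with $k$ generators, so it is subadditive in exact sequences. In particular, $n_k(e)\le m_k$ for $e\in\mathfrak n$.

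We need a classical perturbation formula [Li]. Let $X=e+tX_1+\cdots\in\mathfrak{gl}_n[[t]]$. Choose generators $v_i$ of the Jordan chains of $e$, and let $y_{ij}$ be the coefficient of $v_i$ in $X_1e^{\lambda_j-1}v_j$. Eliminating the unit entries of the Jordan blocks gives
$$\det(z+X)=\varepsilon\,\det\big(\operatorname{diag}(z^{\lambda_i})+tZ\big)$$
over $\mathbb K[[z,t]]$, with $\varepsilon(0,0)=1$ and $Z_{ij}(0,0)=(-1)^{\lambda_i-1}y_{ij}$. Expanding, we obtain
$$F_m^{(k)}(X)=0\quad\text{for }m>n_k(e),\tag{5.2}$$
and, if $\lambda_k>0$,
$$F^{(k)}_{n_k(e)}(X)=(-1)^{n_k(e)-k}\sum_{|S|=k,\ \sum_{i\in S}\lambda_i=n_k(e)}\det y_S.\tag{5.3}$$

**Lemma 5.3.** *Let $k$ be critical and $X=e+tX_1+\cdots\in\hat{\mathfrak n}$. Assume that $n_{k\pm1}(e)=m_{k\pm1}$ and $\lambda_k=\lambda_{k+1}=a$. Then $\mathcal K=\ker e\cap\operatorname{im}e^{a-1}$ has dimension $k+1$. The forms on $\mathcal K$ given by*
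$$\sigma(v,w)=(v,X_1w),\qquad\omega(v,e^{a-1}w)=(v,w)$$
*are symmetric in type $C$ and alternating otherwise. Up to a non-zero scalar,*
$$\det(\sigma-T\omega)=h_{k-1}(X)T^2+h_k(X)T+h_{k+1}(X).$$

*Proof.* The integer $a=\mu_k-r_k$ is even. So $e^{a-1}\in\mathfrak g$, which gives the symmetry of $\omega$; that of $\sigma$ is clear. We have $\lambda_{k+2}\le\mu_{k+2}<a$ and, if $k>1$, $\lambda_{k-1}\ge\mu_{k-1}>a$. Hence $\mathcal K$ is spanned by the ends of the first $k+1$ chains, and $v_1,\dots,v_{k+1}$ give a basis of its dual $\mathbb K^n/\mathcal K^\perp$.

In these bases, $\sigma$ and $\omega$ have matrices $(y_{ij})_{i,j\le k+1}$ and $\operatorname{diag}(0,\dots,0,1,1)$. Apply (5.3) to $k-1$, $k$ and $k+1$. ∎

**Proposition 5.4.** *If the simplex $\Delta_c$ is attached to $k$, then $g_c$ divides $G_k$.*

*Proof.* By Theorem 3.4, it suffices to show that one $f_i$ with $i\in I_c$ divides $G_k$. Choose the wall $H=H_i$ of kind (a) if $r_k\ge2$. If $r_k=1$, choose it of kind (b) when possible, and of kind (c) otherwise.

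By Proposition 3.3(1), we may work in a chamber adjacent to $H$. Signed permutations and integral translations are induced by conjugations that preserve the $F_m^{(k)}$. After reordering the blocks, we may therefore assume that the chamber is $C_0$, and that $H$ is $x_b=x_{b+1}$, $x_1=\frac12$ or $x_s=0$.

Let $X=e+tX_1+\cdots$ be a general point of $\{\varphi_H=0\}$. We must show that $G_k(X)=0$.

*Kind (a).* Two disjoint pairs of consecutive blocks of size $k$ are linked by singular matrices. Subadditivity gives $n_k(e)\le m_k-2\leq\bar m_k$. By (5.2) we are done, except in type $D$ with $k>d$ odd.

*Kind (b).* The lower left $k\times k$ corner $\gamma$ of $X_1$ is singular. In the orthogonal case it has corank at least $2$. Conjugate as in Lemma 4.1, so that the first block becomes the last. The new constant term $\tilde e$ is strictly block triangular, and $\gamma$ links its last two blocks. Hence $n_k(\tilde e)\le m_k-\operatorname{corank}\gamma$. By (5.2) we are done, except in type $C$ with $k$ critical.

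*Kind (c).* Here $\mathfrak g$ is orthogonal, $k$ is odd, and $\bar m_k=m_k-1$. Let $\tilde e$ be induced by $e$ on the three central blocks. If $k\le d$, the Gram matrix is singular, so $\operatorname{rk}\tilde e^2<k$ and $n_k(\tilde e)<3k$. If $k>d$, the bordered matrix is singular, so $\dim\ker\tilde e>k$ and $n_k(\tilde e)<2k+d$. In both cases $n_k(e)\le\bar m_k$.

Two cases remain.

*Case 1: $\mathfrak g$ is orthogonal, $k$ is odd, and $n_k(e)\le\bar m_k$.*

Suppose first that $n_k(e)<\bar m_k$. Then $h_k(X)=0$. If $k$ is critical, concavity and (5.1) give $n_{k-1}(e)+n_{k+1}(e)<\bar m_{k-1}+\bar m_{k+1}$. So $h_{k-1}h_{k+1}$ also vanishes at $X$.

Suppose next that $n_k(e)=\bar m_k$. This number is even and less than $n$, so an odd number of the positive parts $\lambda_1,\dots,\lambda_k$ are even. Even parts of an orthogonal Jordan type have even multiplicity. Hence $\lambda_k=\lambda_{k+1}$ is even, the $n_{k\pm1}(e)$ are even, and
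$$2\bar m_k=n_{k-1}(e)+n_{k+1}(e)\le\bar m_{k-1}+\bar m_{k+1}.$$
By (5.1), $k$ is critical and Lemma 5.3 applies. The determinant of the alternating form $\sigma-T\omega$ is a square in $\mathbb K[T]$. So its discriminant $G_k(X)$ vanishes.

*Case 2: $\mathfrak g$ is symplectic, $k=i_1$ is critical, and $\det\gamma=0$.*

The condition on $X$ does not involve $e$, so $e$ is Richardson. Since $h_{k\pm1}\ne0$, (5.2) gives $n_{k\pm1}(e)=m_{k\pm1}$. By concavity, $n_k(e)$ is $m_k$ or $m_k-1$. The first value is odd and forces $\lambda_k>\lambda_{k+1}$, which is impossible for a symplectic Jordan type. So Lemma 5.3 applies, with $a=\mu_k-1=\mu_{k+1}+1$.

Let $U\subset\ker e$ be the first space of the flag, of dimension $k$. We compare ranks using the formula $\operatorname{rk}e^{a-1}=\max_j\,(n_j(e)-j(a-1))$.

On $\mathbb K^n$, the rank of $e^{a-1}$ is $m_k-k(a-1)$. On $U^\perp/U$, the partial sums of the Jordan type are at most $m_j-2\min(j,k)$. So the rank there is at most $m_k-2k-k(a-1)$.

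Restricting to $U^\perp$ lowers the rank by at most $k$, and so does passing to the quotient by $U$. Both bounds must be attained, so $U\subset e^{a-1}(U^\perp)$. Thus $U$ is a hyperplane of $\mathcal K$, with $\omega|_U=0$ and $\sigma|_U=\gamma$.

Since $\det\gamma=0$, we get
$$\det(\sigma-T\omega)=-w(T)^{\top}\operatorname{adj}(\gamma)\,w(T)$$
for a vector $w(T)$ that is affine in $T$. The adjugate is symmetric of rank at most one, so this polynomial is a square. Hence $G_k(X)=0$. ∎

### 5.3. Conclusion

**Theorem 5.5.** *Up to scalars, the invariants $g_c$ and the exponents $\nu_i$ are given by the following table. Here $r=r_k\ge1$, and $a^{\times b}$ means $a$ repeated $b$ times.*

| Type | Size $k$ | $g_c$ | Exponents |
|---|---|---|---|
| $B,C,D$ | odd, $k<d$, $r=1$ | $h_k^2-4h_{k-1}h_{k+1}$ | $1,1$ |
| $B,C,D$ | odd, $k<d$, $r\ge2$ | $h_k$ | $1^{\times3},2^{\times(r-2)}$ |
| $B,C,D$ | even, $k<d$; also $k=d$ in type $C$ | $h_k$ | $1,2^{\times r}$ |
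| $B,C$ | $k>d$; also $k=d$ in type $B$ | $h_k$ | $1,1,2^{\times(r-1)}$ |
| $D$ | even, $k\ge d$ | $p_{k/2}$ | $1^{\times(r+1)}$ |
| $D$ | odd, $k>d$, $r=2$ | both $h_k\pm2p_{(k-1)/2}\,p_{(k+1)/2}$ | $1,1$ for each |
| $D$ | odd, $k>d$, $r\ge3$ | $h_k$ | $1^{\times4},2^{\times(r-3)}$ |

*Proof.* In types $B$ and $C$, put $\mathcal R=Y$. In all three types, the factors in $Y$ of a non-zero element of $\mathcal R$ lie in $\mathcal R$. By Proposition 5.4, each $g_c$ is therefore an irreducible factor of $G_k$ in the polynomial ring $\mathcal R$.

If $k$ is not critical, $G_k$ is a generator or, up to sign, the square of one. If $k<d$ is critical, $G_k$ is linear with coprime coefficients in a generator $h_{k-1}$ or $h_{k+1}$, so it is irreducible. If $k>d$ is critical, then $G_k=h_k^2-4p_{(k-1)/2}^2p_{(k+1)/2}^2$, and the two simplices account for its two factors.

The exponents are those of the primitive relation between the gradients of the affine degrees listed in §5.1. ∎

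*End of the proof of the main theorem.* In types $B$ and $C$, Theorem 3.4 presents $\mathrm{Sy}$ as a complete intersection over the polynomial algebra $Y$. For $\mathfrak{so}_{2l+1}$ and $\mathfrak{sp}_{2l}$ with the same $i_b$, the numbers $\bar m_k$ and the rows of the table coincide. So the presentations are the same. With Corollaries 4.4 and 5.2, this proves part (2).

For part (4), we apply Theorems 3.4(4) and 4.5. Since $\mathcal R$ is a graded retract of $Y$, it remains to test whether the linear parts of the $g_c$ in $\mathcal R$ are independent.

- Non-critical sizes give distinct generators of $\mathcal R$.
- A critical $k\ge3$ gives either one $g_c$ with zero linear part, or two with the same linear part.
- If $1$ is critical and $d>0$, the linear part is $-4h_2$. If $1$ is critical and $d=0$, the two linear parts span the same space as $h_1$ and $p_1$. The generator $h_2$, respectively $p_1$, occurs for a non-critical size exactly when $r_2\ge1$.

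This is the stated criterion. ∎

## 6. Further remarks

### 6.1. The conjectures of [Ph]

Conjecture 4 of [Ph] is Theorem 3.4(3), and Conjecture 1 is contained in Corollary 5.2.

Put $\mathbf M_2=\{m_k:r_k\ge1\}$. Conjecture 3 predicts that, in type $C$, $\mathrm{Sy}$ is non-polynomial exactly when some odd $m\in\mathbf M_2$ has $2m-2\in\mathbf M_2$. Both implications fail.

- For $\mathfrak{gl}_3\times\mathfrak{sp}_4\subset\mathfrak{sp}_{10}$, one has $\mathbf M_2=\{9\}$, but
$$\mathrm{Sy}\simeq\mathbb K[u_2,u_4,u_6,u_8,u_{10},X,X']/(XX'-u_8^2+4u_6u_{10})$$
is not polynomial. Here $u_8$ is irreducible in $S(\mathfrak q)$, whereas Conjecture 2 predicts that it factorises.
- For $\mathfrak{gl}_1^2\times\mathfrak{gl}_3\times\mathfrak{sp}_2\subset\mathfrak{sp}_{12}$, one has $\mathbf M_2=\{7,12\}$. No integer is critical, so $\mathrm{Sy}$ is polynomial.

### 6.2. The example in type $D_6$

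The Levi factor $\mathfrak{gl}_1^2\times\mathfrak{gl}_4\subset\mathfrak{so}_{12}$ was left open in [PY, Remark 4.6] and [Ph, §5.2]. It has no gap. By Theorem 4.5, $Y$ is freely generated by
$$u_2,\quad u_4,\quad p_1,\quad u_6,\quad p_2,\quad p_2B_2-p_1B_3,$$
of degrees $2,4,4,6,6,14$. The $g_c$ are $u_4\pm2p_0p_1$ and $p_2$. So $\mathrm{Sy}$ is polynomial in nine variables.

### 6.3. Limits in the exceptional types

Theorem 3.4 holds in the exceptional types, but applying its criterion requires knowledge of $Y$.

In type $G_2$ this is available. For a minimal parabolic subalgebra, $Y$ is freely generated by two bihomogeneous elements of degrees $2$ and $6$, whose degrees in $\mathfrak p$ sum to $3$ [PY, §§3 and 5]. Their bidegrees are not proportional, so they are the only irreducible bihomogeneous invariants. Since $\dim E=1$, there is at most one $g_c$, and it is one of these generators. With [Ya] for the Borel case, $\mathrm{Sy}$ is therefore always polynomial in type $G_2$.

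In types $F_4$, $E_6$, $E_7$ and $E_8$ we have not determined $Y$, and we leave the classification open.
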